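\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sing}{sing}

\title[Escaping components of postsingularly bounded functions]
  {A short proof of Rempe's theorem\\ on escaping components\\
   of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rempe proved that the escaping set of a transcendental entire function with
bounded postsingular set has no bounded components. We give a short proof
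that works directly with the tracts of the iterates. It needs no external
addresses, and it replaces the separation arguments in the plane by one
application of the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C: f^n(z)\to\infty\}. \]
Eremenko \cite{E} conjectured that all of its components are unbounded.
Rippon and Stallard \cite{RS} showed that at least one of them is, but the
conjecture itself was disproved by Mart\'i-Pete, Rempe and Waterman
\cite{MRW}.

Write $\sing(f^{-1})$ for the set of critical and asymptotic values of $f$.
The transcendental entire functions for which this set is bounded form the
\emph{Eremenko--Lyubich class} $\B$. The \emph{postsingular set} $\PP(f)$
is the closure of the union of the forward orbits of the points of
$\sing(f^{-1})$. This note gives a new proof of the main result of
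\cite{R}.

\begin{thm}[Rempe]\label{thm:main}
If $f\in\B$ has bounded postsingular set, then $I(f)$ has no bounded
component.
\end{thm}

For functions of finite order in $\B$, each escaping point is joined to
$\infty$ by a curve in $I(f)$. This can fail under the hypothesis of
Theorem~\ref{thm:main}; both facts are proved in \cite{RRRS}. An escaping
point need not even belong to an unbounded connected set on which the
iterates tend to $\infty$ uniformly \cite[Theorem~1.6]{Rarc}. So the point
has to be reached as a limit of other escaping sets.

The proof in \cite{R} does this for a logarithmic transform of $f$. A first
separation lemma and an inductive pull-back construction produce unbounded
escaping sets with a given external address. A second separation lemma
shows that these sets are connected. Finally an address is assigned to an
arbitrary point of $I(f)$, and hyperbolic contraction carries the result
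back to $f$. Benini and Rempe \cite[Section~4]{BeR} recover the theorem from
their theory of filaments, which also rests on external addresses. See also
the discussion of Theorem~7.27 in the survey \cite{BR}.

We keep the plan of \cite{R}: find unbounded connected escaping sets closer
and closer to a given point $z_0\in I(f)$, and show that they lie in one
component. Three things make the execution simpler.
\begin{enumerate}
\item All our escaping sets lie in the plane of $z_0$, inside the tracts of
 the iterates $f^n$ that contain $z_0$. Koebe's theorem is applied to
 $f^n$ in one step. Hence no logarithmic model, addresses or hyperbolic
 metrics are needed, and nothing has to be carried back to $f$.
\item The pull-back construction is replaced by cutting a single curve at a
 single point.
\item One topological lemma serves both halves of the plan, and it follows
 from the intermediate value theorem. Neither the Jordan curve theorem nor
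 Carath\'eodory's theorem is used.
\end{enumerate}

Several ingredients have earlier sources. The tracts of the iterates appear
at the end of the proof in \cite{R}, and are close to the fundamental tails
of \cite{BeR}. Our contraction estimate is that of Eremenko and Lyubich
\cite[Lemma~1]{EL}. Obtaining unbounded escaping sets as limits of continua
goes back to \cite{RS}. The statement of Lemma~\ref{lem:two} is a variant
of the second separation lemma of \cite{R}, and Corollary~\ref{cor:unique}
is deduced from it as in that paper. The idea of letting two points exchange
places in a product space underlies Lelek's notion of span \cite{L}. It was
applied to tracts in \cite[Proposition~5.5]{Rarc}, there by means of
separation numbers.

\subsection*{Background and Notation}
We write $\D$ for the unit disk and $\HH$ for the right half-plane. The
distance $d$ on $\C\setminus\{0\}$ is that of the cylindrical metric
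$|dz|/|z|$. It induces the usual topology, and its closed balls are compact.
Apart from Koebe's $1/4$-theorem, we use two standard facts.
\begin{itemize}
\item[(F1)] Let $g$ be a transcendental entire function with
 $\sing(g^{-1})\subset\D$, and let $V$ be a component of $\{|g|>1\}$. Then
 $g:V\to\{|w|>1\}$ is a universal covering. So $V$ is simply connected,
 and each branch of $\log g$ maps $V$ conformally onto $\HH$
 \cite[Section~2]{EL}.
\item[(F2)] A sequence of continua in a closed disk has a subsequence that
 converges to a continuum in the Hausdorff metric \cite[Chapter~IV]{N}.
\end{itemize}

\section{Preliminaries}

Let $f$ be as in Theorem~\ref{thm:main}. The set $\PP(f)$ is compact,
nonempty and forward invariant, and it contains the critical and asymptotic
values of every iterate of $f$. After an affine conjugation we have
$0\in\PP(f)\subset\D$. Then (F1) applies to every iterate $f^n$, and
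$|f^n(0)|<1$.

Fix $z_0\in I(f)$, and put $z_n:=f^n(z_0)$ and
$M(r):=\max_{|z|\le r}|f(z)|$. Since $z_n\to\infty$, there are $n_0\geq1$
and a nondecreasing sequence $r_n\to\infty$ such that
\begin{equation}\label{eq:radii}
 r_n>\max\{1,M(1)\}\qquad\text{and}\qquad M(r_n)<|z_{n+1}|
\end{equation}
for $n\geq n_0$. (For large $n$, let $r_n$ solve
$M(r_n)=\frac12\inf_{j>n}|z_j|$.) From now on, all indices are at least
$n_0$. The second inequality gives $|z_n|>r_n$.

Let $V_n$ be the component of $\{|f^n|>1\}$ containing $z_0$, and note that
$0\notin V_n$. Let $L_n:V_n\to\HH$ be a branch of $\log f^n$, and set
\[ E_n:=\{z\in V_n: |f^n(z)|\geq r_n\}
      =L_n^{-1}\bigl(\{\re\zeta\geq\log r_n\}\bigr). \]
The set $E_n$ contains $z_0$ and is homeomorphic to a closed half-plane. It
is closed in $\C$, because $|f^n|=1$ on $\partial V_n$. We call two points
$x,y\in V_n$ \emph{$n$-neighbors} if $L_n(x)-L_n(y)$ lies on the vertical
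segment $(-2\pi i,2\pi i)$. In that case $|f^n(x)|=|f^n(y)|$.

\begin{lem}[Tracts of the iterates]\label{lem:tracts}
For every $n$ we have $E_{n+1}\subset V_n$, and the following hold.
\begin{itemize}
\item[(a)] The map $f^n$ is injective on $E_{n+1}$, and
 $\{z\in E_{n+1}:|f^n(z)|\leq K\}$ is compact for each $K$. In particular,
 $E_{n+1}\setminus E_n$ is bounded.
\item[(b)] There is a curve $\gamma_n:[0,\infty)\to E_{n+1}$ from $z_0$ to
 $\infty$ on which $|f^n|>r_n$.
\item[(c)] If $y\in E_n$ and $x$ is an $n$-neighbor of $y$, then
 $d(x,y)\leq\eps_n:=8\pi/\log r_n$.
\end{itemize}
\end{lem}

\begin{proof}
On $E_{n+1}$ we have $|f^{n+1}|>M(1)$, and hence $|f^n|>1$. As $E_{n+1}$ is
connected and contains $z_0$, it lies in $V_n$.

(a) The set $f^n(V_{n+1})$ lies in a component $T$ of $\{|f|>1\}$, and
$L_{n+1}=\ell\circ f^n$ for some branch $\ell:T\to\HH$ of $\log f$. Thus
$L_{n+1}^{-1}\circ\ell$ is a continuous left inverse of $f^n|_{V_{n+1}}$,
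which proves injectivity. The closed set
$\{z\in E_{n+1}:|f^n(z)|\leq K\}$ is contained in the image, under this
left inverse, of the compact set
$\{w\in T:|f(w)|\geq r_{n+1},\ |w|\leq K\}$.

(b) Put $\gamma_n(t):=L_{n+1}^{-1}(L_{n+1}(z_0)+t)$. Then
$|f^{n+1}(\gamma_n(t))|=e^t|z_{n+1}|$. So $\gamma_n$ lies in $E_{n+1}$ and
tends to $\infty$, and $|f^n|>r_n$ on $\gamma_n$ by \eqref{eq:radii}.

(c) The map $\psi:=L_n^{-1}$ is univalent on $\HH$ and omits $0$. Koebe's
theorem, applied to the disk of radius $\re\zeta$ about $\zeta$, gives
$|\psi'(\zeta)/\psi(\zeta)|\leq4/\re\zeta$. Now integrate along the
vertical segment from $L_n(y)$ to $L_n(x)$. It has length less than $2\pi$
and real part at least $\log r_n$.
\end{proof}

\section{Proof of the Theorem}

We start with the topological lemma.

\begin{lem}[Two unbounded sets in a tract]\label{lem:two}
Let $A,B\subset E_{n+1}$ be unbounded and connected, and let $a\in A$ and
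$b\in B$. Then $A$ contains an $n$-neighbor of $b$, or $B$ contains an
$n$-neighbor of $a$.
\end{lem}

\begin{proof}
Write $E:=E_{n+1}$. Since $f^n=\exp\circ L_n$ is injective on $E$, the
function
\[ (x,y)\mapsto 2\pi i+L_n(x)-L_n(y) \]
has no zero on the simply connected space $E\times E$. So it has a
continuous argument $\theta(x,y)$. Define
\[ h(x,y):=\theta(x,y)-\theta(y,x). \]
If $h(x,y)=0$, then the two numbers $2\pi i\pm(L_n(x)-L_n(y))$ have the same
argument. Their sum is $4\pi i$, so both lie on the positive imaginary axis.
This means that $x$ and $y$ are $n$-neighbors.

Join $a$ to $b$ by a path $\Gamma\subset E$. Let
$N:=\{x\in E:|L_{n+1}(x)|>t\}$, where $t$ is so large that
\begin{equation}\label{eq:far}
 |f^n(x)|>|f^n(y)|\qquad\text{for all }x\in N\text{ and }y\in\Gamma.
\end{equation}
This is possible by Lemma~\ref{lem:tracts}(a). In the coordinate $L_{n+1}$,
the set $N$ is the part of a closed half-plane outside a disk. Hence $N$ is
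connected and $E\setminus N$ is compact, so that $A$ and $B$ both meet $N$.
It follows that
\[ Z:=(A\times\{b\})\,\cup\,(N\times\Gamma)\,\cup\,(B\times\{a\}) \]
is connected. It contains $(a,b)$ and $(b,a)$, and $h(b,a)=-h(a,b)$.
Therefore $h$ vanishes at some point of $Z$. This point is a pair of
$n$-neighbors, so by \eqref{eq:far} it belongs to $A\times\{b\}$ or to
$B\times\{a\}$.
\end{proof}

Our escaping sets will be components of the closed sets
\[ X_k:=\bigcap_{n\geq k}E_n. \]
Since $|f^n|\geq r_n$ on $E_n$, we have $X_k\subset I(f)$.

\begin{prop}[Unbounded escaping sets near $z_0$]\label{prop:exist}
Each $X_k$ has an unbounded component $C_k$ with $d(z_0,C_k)\leq\eps_k$.
\end{prop}

\begin{proof}
Let $n\geq k$. The curve $\gamma_n$ lies in $E_{n+1}$, and the sets
$E_{j+1}\setminus E_j$ are bounded. So $\gamma_n$ eventually stays in the
closed set $E_k\cap\dots\cap E_{n+1}$. Let
$\alpha_n=\gamma_n([t_n,\infty))$ be its longest tail in this set, and put
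$a:=\gamma_n(t_n)$. We claim that $\alpha_n$ contains a point $x_n$ with
$d(z_0,x_n)\leq\eps_k$.

If $t_n=0$, take $x_n=z_0$. Otherwise $a\in\partial E_j$ for some $j$ with
$k\leq j\leq n$, and so $|f^j(a)|=r_j$. Since $|f^j|>r_j$ on $\gamma_j$,
the curve $\gamma_j$ contains no $j$-neighbor of $a$. Apply
Lemma~\ref{lem:two} to the subsets $\alpha_n\ni a$ and $\gamma_j\ni z_0$ of
$E_{j+1}$. It shows that $\alpha_n$ contains a $j$-neighbor $x_n$ of $z_0$.
By Lemma~\ref{lem:tracts}(c), $d(z_0,x_n)\leq\eps_j\leq\eps_k$, as claimed.

Pass to a subsequence along which $x_n$ converges to a point $x$; then
$d(z_0,x)\leq\eps_k$. Given $R>\sup_n|x_n|$, follow $\alpha_n$ from $x_n$
until it first reaches the circle $\{|z|=R\}$. By (F2), a subsequence of
these arcs converges to a continuum that contains $x$ and meets the circle.
This continuum lies in $X_k$, because for each $j\geq k$ the closed set
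$E_j$ contains $\alpha_n$ for all $n\geq j$. As $R$ was arbitrarily large,
the component $C_k$ of $X_k$ containing $x$ is unbounded.
\end{proof}

A second application of Lemma~\ref{lem:two} joins these components to each
other.

\begin{cor}[The components meet]\label{cor:unique}
For all $k$ and $l$, we have $C_k\cap C_l\neq\emptyset$.
\end{cor}

\begin{proof}
Fix $a\in C_k$ and $b\in C_l$. For $n\geq\max\{k,l\}$, both sets lie in
$E_n\cap E_{n+1}$. Hence Lemmas~\ref{lem:two} and~\ref{lem:tracts}(c) give
\[ \min\{d(b,C_k),\,d(a,C_l)\}\leq\eps_n. \]
Since $\eps_n\to0$ and both sets are closed, $b\in C_k$ or $a\in C_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary~\ref{cor:unique}, the unbounded set
$C:=\bigcup_k C_k\subset I(f)$ is connected. By
Proposition~\ref{prop:exist}, $z_0$ lies in its closure. So $C\cup\{z_0\}$
is an unbounded connected subset of $I(f)$ containing the arbitrary
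escaping point $z_0$.
\end{proof}

\begin{remark}
The iterates tend to $\infty$ uniformly on each $C_k$. In the example of
\cite[Theorem~1.6]{Rarc}, the point $z_0$ therefore belongs to none of these
sets, so the passage to the closure in the last step cannot be omitted.
\end{remark}

\end{document}
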